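\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\atanh}{arctanh}
\DeclareMathOperator{\argmin}{argmin}

\begin{document}

\title{Loss and recovery of Gibbsianness for the Curie-Weiss model\\
under Glauber dynamics with arbitrary temperature and field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fern\'andez, den Hollander and Mart\'inez classified the Gibbs-non-Gibbs transitions of the Curie-Weiss model under independent spin flips: Gibbsianness is lost at most once, and every non-zero field eventually restores it. We treat Glauber dynamics with arbitrary temperature and field and, more generally, all mean-field Ising states and spin-flip dynamics with real-analytic data. We prove that there are finitely many transitions, and that at all large times the number of bad magnetizations is exactly $|M|-1$, where $M$ consists of the minimizers of finitely many explicit functions of one variable. No non-degeneracy is assumed.

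For the Curie-Weiss model this gives a necessary and sufficient condition for Gibbsianness at large times on the whole four-dimensional parameter space. In particular, under zero-field dynamics below the critical temperature, recovery has a strictly positive critical field. We also show that the non-Gibbs times need not form an interval, that the number of transitions has no bound independent of the flip rates, and that Gibbsianness can be lost between two high-temperature states.
\end{abstract}

\section{Introduction and main results}

Sections~\ref{S1.1} and \ref{S1.2} describe the problem and summarize the answer. The model is defined in Section~\ref{S1.3} and related to a variational problem in Section~\ref{S1.4}. The theorems are stated in Section~\ref{S1.5} and proved in Sections~\ref{S2}--\ref{S5}.

\subsection{Background and motivation}\label{S1.1}

A Gibbs measure that evolves under a spin-flip dynamics can cease to be Gibbs, and can become Gbs again later. This was found for the lattice Ising model by van Enter, Fern\'andez, den Hollander and Redig \cite{EFHR02}. In \cite{EFHR10} they proposed to explain it by a competition between several optimal histories of the same final state. K\"ulske and Le Ny \cite{KL} studied the mean-field version of the problem under independent flips.

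Fern\'andez, den Hollander and Mart\'inez \cite{FHM} carried out the proposal of \cite{EFHR10} for the Curie-Weiss model with coupling $J$ and field $h$, again under independent flips. They showed that a magnetization is bad when it has several optimal histories, and deduced three scenarios. For $J\le1$ the state is always Gibbs. For $J>1$ the non-Gibbs times form a single interval, which is unbounded if $h=0$ and bounded if $h\neq0$. Independent dynamics has since been analyzed for Kac interactions \cite{FHM2}, Brownian spins \cite{HRZ}, and the Widom-Rowlinson and Potts models \cite{KK,KM}.

Less is known for interacting dynamics, where the cost of a history has no closed form. Ermolaev and K\"ulske \cite{EK} treat zero initial and dynamical field, for one choice of flip rates and partly with the help of numerics. Kraaij, Redig and van Zuijlen \cite{KRZ} allow general rates. They prove that uniqueness of histories is equivalent to differentiability of the time-evolved rate function, and they use the Hamiltonian flow to give sufficient conditions for, and examples of, preservation, loss and recovery of differentiability. In physics the same singularities are known as finite-time dynamical phase transitions \cite{ME}.

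These works leave open which initial states and which dynamics lead to recovery, and whether the three scenarios of \cite{FHM} are the only ones. We answer both questions.

\subsection{Preview of the main results}\label{S1.2}

Let the initial state have parameters $(J,h)$, and let the dynamics be reversible for the parameters $(J',h')$. The setting of \cite{FHM} has $J'=h'=0$, and that of \cite{EK} has $h=h'=0$.
\begin{enumerate}
\item The number of bad magnetizations changes finitely many times. Its final value, and the limits of the bad magnetizations, are given by formulas that involve only the two equilibrium rate functions (Theorem~\ref{main}).
\item For the Curie-Weiss model the final value is $0$, $1$ or $2$. We determine it for all $(J,h,J',h')$, including critical and spinodal dynamics and all borderline cases (Theorem~\ref{CW}).
\item For $h'=0$, every non-zero $h$ leads to Gibbsianness at large times if and only if $J'\le1$. For $J'>1$ there is a critical field $h_c(J,J')>0$. Below it even a biased product measure becomes non-Gibbs for good (Corollary~\ref{critfield}).
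\item The list of scenarios in \cite{FHM} does not extend to interacting dynamics. Gibbsianness can be lost and recovered repeatedly (Theorem~\ref{repeated}), and it can be lost when $J,J'<1$ (Theorem~\ref{high}).
\end{enumerate}

The main difficulty is that convergence of the rate function as $t\to\infty$ says nothing about kinks whose size tends to zero, while every kink is a bad magnetization. We control such kinks by following the set of initial points whose trajectories are still optimal.

\subsection{The model}\label{S1.3}

\subsubsection{Hamiltonian and dynamics}

The \emph{data} are three functions $a,b,r$, real-analytic on a neighborhood of $[-1,1]$, with $r>0$. For $\sigma\in\{-1,+1\}^N$ let $m^N(\sigma)=\frac1N\sum_i\sigma_i$, which takes values in $\cM_N=\{-1,-1+\frac2N,\dots,1\}$. The initial state is
\[
\mu^N(\sigma)\propto\exp\Big[N\int_0^{m^N(\sigma)}a(x)\,dx\Big].
\]
Spin $i$ flips at rate
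\[
r(\xi)\,e^{-\sigma_ib(\xi)},\qquad \xi=\frac1N\sum_{j\ne i}\sigma_j .
\]
Every pair of positive analytic flip rates has this form. We write $\mu_t=(\mu^N_t)_N$ for the law at time $t$, and $m^N_t$ for the magnetization. We assume throughout that $a\not\equiv b$, which excludes a start in equilibrium.

The \emph{Curie-Weiss case} is
\[
a(x)=Jx+h,\qquad b(x)=J'x+h',\qquad J,J'\ge0,\quad h,h'\in\R .
\]
The dynamics is then reversible for the Curie-Weiss measure with parameters $(J',h')$, whatever $r$ is. Common choices are $r=1$ \cite{KRZ}, the heat-bath rule $r=1/(2\cosh b)$, and $r=1/(\cosh b-x\sinh b)$ \cite{EK}.

\subsubsection{Bad magnetizations}

For $\alpha\in\cM_{N-1}$, let $\gamma^N_t(\cdot\mid\alpha)$ be the law of $\sigma_1$ under $\mu^N_t$ given that the other spins have magnetization $\alpha$.

\begin{definition}[\cite{KL,FHM}]
A point $\alpha\in[-1,1]$ is good at time $t$ if, for every $\bar\alpha$ in some neighborhood of $\alpha$, the kernels $\gamma^N_t(\cdot\mid\alpha_{N-1})$ converge to one and the same limit $\gamma_t(\cdot\mid\bar\alpha)$ along all sequences $\alpha_N\to\bar\alpha$. Otherwise it is bad. The set of bad points is $\cD_t$, and $\mu_t$ is Gibbs if $\cD_t=\varnothing$.
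\end{definition}

\subsection{Path large deviations and link to specification kernel}\label{S1.4}

The rate functions $I$ of the initial state and $S$ of the stationary state are determined by
\[
I'=\atanh-a,\qquad S'=\atanh-b,\qquad \min I=\min S=0 .
\]
Put $v_\pm(x)=\frac{1\mp x}{2}\,r(x)e^{\pm b(x)}$ and
\[
H(x,p)=v_+(x)(e^{2p}-1)+v_-(x)(e^{-2p}-1),\qquad L(x,v)=\sup_p\,[pv-H(x,p)].
\]

\begin{proposition}[\cite{Co,Kr}; see also {\cite[Section 2.4]{KRZ}}]\label{LDP}
The paths $(m^N_s)_{s\le t}$ satisfy the large deviation principle in Skorohod space with speed $N$ and rate function
\[
\cI^t(\phi)=I(\phi(0))+\int_0^tL(\phi(s),\dot\phi(s))\,ds
\]
for absolutely continuous $\phi$, and $\cI^t(\phi)=\infty$ otherwise. The level sets of $\cI^t$ are compact.
\end{proposition}

Let $I_t(\alpha)=\min\{\cI^t(\phi)\colon\phi(t)=\alpha\}$. A minimizer is called a \emph{history} of $\alpha$ at time $t$. Let $\cB_t$ be the set of $\alpha\in[-1,1]$ with more than one history. We will see that every history is a \emph{characteristic}, that is, the first component $X(\cdot,y)$ of a solution of
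\begin{equation}\label{char}
\dot X=-H_p(X,Q),\qquad \dot Q=H_x(X,Q),\qquad X(0,y)=y,\quad Q(0,y)=a(y)-b(y).
\end{equation}

\begin{proposition}\label{link}
For every $t>0$ the set $\cB_t$ is finite, and $\cB_t\cap(-1,1)\subseteq\cD_t\subseteq\cB_t$. If $\alpha\in[-1,1]$ has a single history, starting at $y$, then $\gamma_t(\sigma\mid\alpha)\propto e^{\sigma[b(\alpha)+Q(t,y)]}$.
\end{proposition}

This is the link between badness and bifurcation studied in \cite{EK,FHM} and conjectured in general in \cite{KRZ}. It serves here only as a tool, and we include a proof of the version that we need.

\subsection{Main results}\label{S1.5}

\subsubsection{The number of bad magnetizations}

Let $Z=\{S'=0\}$. This finite non-empty set consists of the rest points of the limiting dynamics $\dot x=2(v_+-v_-)(x)$. With $p_+=\max(S',0)$ and $p_-=\min(S',0)$, the Freidlin-Wentzell quasi-potential \cite{FW} is
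\[
V(y,x)=\int_y^xp_+\quad(y\le x),\qquad V(y,x)=\int_y^xp_-\quad(y\ge x).
\]
It is the total increase of $S$ on the way from $y$ to $x$. For $z\in Z$ put
\begin{equation}\label{defM}
F_z(y)=I(y)+V(y,z),\qquad c(z)=\min F_z,\qquad\text{and let}\quad M=\bigcup_{z\in Z}\argmin F_z .
\end{equation}
For $m\in M$, let $\zeta(m)$ be the point closest to $m$ among the $z\in Z$ with $m\in\argmin F_z$. It is unique by Lemma~\ref{survivors}. None of these objects depends on $r$.

\begin{theorem}\label{main}
The set $M$ is finite, say $M=\{m_0<\dots<m_n\}$. Write $\zeta_i=\zeta(m_i)$.
\begin{itemize}
\item[(i)] For all large $t$ there are exactly $n$ bad magnetizations $\alpha_1(t)<\dots<\alpha_n(t)$. Each of them has two histories, and every other magnetization has one. In particular, $\mu_t$ is Gibbs for all large $t$ if $|M|=1$, and non-Gibbs for all large $t$ otherwise.
\item[(ii)] As $t\to\infty$, $\alpha_i(t)$ converges to the unique solution $\alpha\in[\zeta_{i-1},\zeta_i]$ of
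\[
c(\zeta_{i-1})+V(\zeta_{i-1},\alpha)=c(\zeta_i)+V(\zeta_i,\alpha).
\]
\item[(iii)] The time axis splits into finitely many intervals and points on each of which $|\cD_t|$ is constant.
\item[(iv)] Let $n=0$. If $-1$ and $+1$ have a single history at all times, then $\mu_t$ is always Gibbs. Otherwise the recovery time $\sup\{t\colon\cD_t\ne\varnothing\}$ is the last time at which one of them has several histories.
\end{itemize}
\end{theorem}

For independent flips $Z=\{0\}$ and $F_0=I$. Part (i) then gives the large-time statements of \cite{FHM}.

\subsubsection{Gibbs versus non-Gibbs for the Curie-Weiss model}

In the Curie-Weiss case $|Z|\ge2$ if and only if
\[
J'>1\quad\text{and}\quad|h'|\le\sqrt{J'(J'-1)}-\atanh\sqrt{1-1/J'} .
\]
We then write $z_-\le z_0\le z_+$ for the zeros of $S'$, counted with multiplicity. If $J\ne J'$, we put $x_*=(h-h')/(J'-J)$.

\begin{theorem}\label{CW}
In the Curie-Weiss case, with any $r$, the final number $n$ of bad magnetizations is as follows.
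\begin{itemize}
\item[(1)] Let $|Z|=1$. Then $n=1$ if $J>1$ and $h=0$, and $n=0$ otherwise.
\item[(2)] Let $|Z|\ge2$.
\begin{itemize}
\item[(2a)] $n=0$ if and only if $I$ has a unique global minimizer $m$ and one of the following holds:
\begin{itemize}
\item[--] $m=z_0$;
\item[--] $m\ge z_+$ and $\min_{[-1,z_0]}I>S(z_0)-S(z_+)$;
\item[--] $m\le z_-$ and $\min_{[z_0,1]}I>S(z_0)-S(z_-)$.
\end{itemize}
\item[(2b)] $n=2$ if and only if $J<J'$, $x_*\in[z_-,z_+]$, $I$ has two local minimizers $m_-<m_+$, both different from $x_*$, and either $h=0$ or
\[
m_-<z_0<m_+\quad\text{and}\quad\max\{I(m_-),I(m_+)\}\le I(x_*)+S(z_0)-S(x_*).
\]
\item[(2c)] In all other cases $n=1$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{corollary}\label{critfield}
Let $h'=0$ and $h\ne0$, with any $r$.
\begin{itemize}
\item[(1)] If $J'\le1$, then $\mu_t$ is Gibbs for all large $t$.
\item[(2)] If $J'>1$, let $h_1>0$ be the unique positive field for which $\min_{[-1,0]}I=S(0)$, and put
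\[
h_c=\max\{(J'-J)z_+,\ h_1\}.
\]
For all large $t$, $\mu_t$ is Gibbs if $|h|>h_c$ and non-Gibbs if $|h|<h_c$. For $|h|=h_c$ it is eventually Gibbs if and only if $h_c>h_1$. If $J\le1$, then $h_c=(J'-J)z_+>h_1$.
\end{itemize}
\end{corollary}

\subsubsection{Intermediate times}

In \cite{FHM,EK} the non-Gibbs times always form an interval. The next theorem shows that this fails in general, and that ``finitely many'' in Theorem~\ref{main}(iii) cannot be replaced by a bound in terms of $a$ and $b$.

\begin{theorem}\label{repeated}
\begin{itemize}
\item[(i)] If $I$ has more than one critical point, then $\mu_t$ is non-Gibbs for some $t$.
\item[(ii)] For every Curie-Weiss dynamics with $|Z|=3$, and every $r$, there is a non-empty open set of $(J,h)$ for which Gibbsianness is lost, later recovered, and later still lost for good.
\item[(iii)] For all $a\not\equiv b$ and every $k$ there are a polynomial $r$, positive on $[-1,1]$, and times $t_0<s_1<t_1<\dots<s_k<t_k$ such that $\mu_t$ is Gibbs at each $t_j$ and non-Gibbs at each $s_j$.
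\end{itemize}
\end{theorem}

Conservation of Gibbsianness at high temperature extends to $J'\le1$ when $h'=0$, but not to general $h'$.

\begin{theorem}\label{high}
Consider the Curie-Weiss case with $r=1$.
\begin{itemize}
\item[(i)] If $J,J'\le1$ and $h'=0$, then $\mu_t$ is Gibbs for all $t$ and all $h$.
\item[(ii)] For every $J\ge0$ and $h\ne0$ there is a $J'<1$ such that, with $h'=2h$, $\mu_t$ is non-Gibbs for some $t$.
\end{itemize}
\end{theorem}

We do not determine the number of transitions for a given $r$, nor the analogue of the detailed finite-time bifurcation diagram of \cite{FHM}. For example, whether the non-Gibbs times form an interval when $r=1$, $h'=0$ and $0<J'\le1<J$ is not decided here.

\section{Proof of Proposition~\ref{link}}\label{S2}

Sections~\ref{S2.1}--\ref{S2.3} use only that the data are smooth; this matters in Section~\ref{S5}. The variational arguments of Section~\ref{S2.3} follow the classical theory \cite{CS,KS}, which was adapted to this model, for interior endpoints, in \cite{KRZ}.

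\subsection{Characteristics}\label{S2.1}

Put $W=v_++v_-$, $A=2\sqrt{v_+v_-}=r\sqrt{1-x^2}$ and $P=W-A=(\sqrt{v_+}-\sqrt{v_-})^2$. On $(-1,1)$ we have $v_\pm=\frac12Ae^{\mp S'}$, so that
\begin{equation}\label{Hsym}
H(x,p)=A\cosh(2p-S')-W=2A\sinh(p)\sinh(p-S').
\end{equation}
Thus $H(x,\cdot)$ has zeros $p_\pm(x)$ and minimum $-P(x)$, and $P$ vanishes exactly on $Z$. Also $H(x,p)=H(x,S'(x)-p)$. By this symmetry, the substitution $p=S'(X)-Q$ turns \eqref{char} into Hamilton's equations $\dot X=H_p(X,p)$, $\dot p=-H_x(X,p)$ with $p(0)=I'(y)$.

The \emph{energy} $H(X,Q)$ is conserved and equals
\begin{equation}\label{energy}
E(y)=H\big(y,a(y)-b(y)\big)=2A(y)\sinh(I'(y))\sinh\big(b(y)-a(y)\big).
\end{equation}
For analytic data, $E$ is analytic near $[-1,1]$ and not identically zero. Since $H_p^2/4=(H+W)^2-A^2$, the speed is
\begin{equation}\label{speed}
|\dot X|=u(X,E(y)),\qquad u(x,E)=2\sqrt{(E+W(x))^2-A(x)^2}.
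\end{equation}
Here $E+W\ge A$. Hence, \emph{at a given position, higher energy means strictly higher speed}.

As long as $|X|\le1$, $Q$ is bounded uniformly in $t$ and $y$. Indeed, $v_+(X)e^{2Q}\le E+W$. So if $Q$ is large, then $X$ is close to $1$, where $v_+'<0$, and therefore $\dot Q<0$. The lower bound is symmetric. As $v_\pm(\pm1)=0$, it follows that there is an $\eta_0>0$ with
\begin{equation}\label{outflow}
\pm\dot X\ge\eta_0\qquad\text{whenever }\pm X\in[1-\eta_0,1].
\end{equation}
Let $\tau(y)\in[0,\infty]$ be the first time at which $|X|=1$. Exits are transversal, so $\Omega=\{(t,y)\colon0\le t\le\tau(y)\}$ is closed. The flow extends smoothly (analytically, for analytic data) to a neighborhood of $\Omega$, in which $\Omega$ is given by $t\ge0$, $|y|\le1$, $|X|\le1$.

\subsection{Conservation of energy in finite volume}\label{S2.2}

Call $-1+\frac1N,-1+\frac3N,\dots,1-\frac1N$ the \emph{midpoints}. The dynamics is reversible for $\nu^N(\sigma)\propto\exp[2\sum_\xi b(\xi)]$, where the sum runs over the midpoints $\xi<m^N(\sigma)$. Write $\mu^N_t/\nu^N=f_t(m^N)$, and put
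\[
w^N_t=\frac1N\log f_t,\qquad q^N_t(\xi)=\frac12\log\frac{f_t(\xi+1/N)}{f_t(\xi-1/N)} .
\]
So $q^N_t$ is the slope of the linear interpolation of $w^N_t$, and
\begin{equation}\label{kernelN}
\gamma^N_t(\sigma\mid\alpha)\propto e^{\sigma[b(\xi)+q^N_t(\xi)]},\qquad\xi=\tfrac{N-1}{N}\alpha .
\end{equation}
The magnetization jumps from $x$ to $x\pm\frac2N$ at rate $Nv^N_\pm(x)$, where $v^N_\pm(x)=\frac{1\mp x}2(re^{\pm b})(x\pm\frac1N)$. Let $\bar L_N$ be its generator, and put
\begin{equation}\label{EN}
\cE^N_t(x)=\frac{\bar L_Nf_t(x)}{Nf_t(x)}
=v^N_+(x)\big(e^{2q^N_t(x+1/N)}-1\big)+v^N_-(x)\big(e^{-2q^N_t(x-1/N)}-1\big).
\end{equation}
By reversibility $f_t=e^{t\bar L_N}f_0$. Hence $\bar L_Nf_t=Ne^{t\bar L_N}(\cE^N_0f_0)$, and a second use of reversibility gives
\begin{equation}\label{condE}
\cE^N_t(x)=\mathbb E\big[\cE^N_0(m^N_0)\mid m^N_t=x\big].
\end{equation}
Note that $\cE^N_0\to E$ uniformly.

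\begin{lemma}\label{local}
For every $t$, $w^N_t\to w_t:=S-I_t$ and $-\frac1N\log\mathbb P(m^N_t=x)-I_t(x)\to0$ uniformly. The function $w_t$ is absolutely continuous. With $C$ independent of $s$ and $t$,
\[
|w_t'(x)|\le C-\tfrac12\log(1-x^2)\quad\text{a.e.},\qquad|w_t-w_s|\le C|t-s|.
\]
In particular, the family $(I_t)_{t\ge0}$ is bounded and equicontinuous.
\end{lemma}

\begin{proof}
By \eqref{condE}, $\partial_tw^N_t=\cE^N_t$ is bounded uniformly in $N$ and $t$. Then \eqref{EN} gives $e^{\pm2q^N_t(\xi)}\le C/(1\mp\xi)$. So the $w^N_t$ satisfy the two stated bounds and are equicontinuous. They are bounded because $f_t$ is a probability density. By Stirling's formula, $-\frac1N\log\nu^N(m^N=x)-S(x)\to0$ uniformly. Therefore, if $w^N_t\to w$ along a subsequence, then $m^N_t$ satisfies the large deviation principle along it with rate function $S-w$. By Proposition~\ref{LDP}, $S-w=I_t$.
\end{proof}

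\subsection{Histories}\label{S2.3}

By \eqref{Hsym}, $L(x,v)=\frac12S'(x)v+P(x)+\Lambda(A(x),v)$ for $|x|<1$, where
\[
\Lambda(A,v)=\sup_\theta\big[\tfrac12\theta v-A(\cosh\theta-1)\big]\ge0=\Lambda(A,0).
\]
Consequently
\begin{equation}\label{costsym}
\cI^t(\phi)=\tfrac12S(\phi(t))+(I-\tfrac12S)(\phi(0))+\int_0^t\big[P(\phi)+\Lambda(A(\phi),\dot\phi)\big]ds .
\end{equation}
This also holds for paths that touch $\pm1$. Indeed, $\dot\phi=0$ a.e.\ on $\{|\phi|=1\}$, and $L(\pm1,0)=P(\pm1)$. Moreover $\frac12S'v$ is at most $L$, and at most $P+\Lambda$ because $L(x,-v)\ge0$. So if either side is finite, the positive part of $S'(\phi)\dot\phi$ is integrable, and the chain rule for $S\circ\phi$ follows by truncating $\phi$.

\begin{lemma}\label{histories}
Every history at time $t>0$ is a characteristic $X(\cdot,y)$ with $t\le\tau(y)$.
\end{lemma}

\begin{proof}
The derivatives of $P$ and of $I-\frac12S$ tend to $\pm\infty$ at $\pm1$. Let $|\phi(t)|<1$. If $\phi$ touched $\pm1$, then truncation at $\pm(1-\eps)$ would strictly lower \eqref{costsym}. So $\phi$ stays in $(-1,1)$, where $L$ is smooth, autonomous and superlinear, with $L_{vv}>0$. Minimizers of such problems are smooth \cite{CV}. They solve Hamilton's equations with the free-end condition $p(0)=I'(\phi(0))$.

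Let $|\phi(t)|=1$. Initial segments of histories are histories, so $\phi$ is a characteristic up to some time $s\le t$ and equals $\phi(t)$ on $[s,t]$. If $s<t$, replace the last piece by a path that moves a distance $\eps$ inward at unit speed, waits, and returns. Since $\Lambda(A,1)\le C+\frac12|\log A|$, the travel costs $O(\eps\log\frac1\eps)$. The waiting lowers $\int P$ by an amount of order $\sqrt\eps$. This contradicts minimality, so $s=t$.
\end{proof}

Let $K_t$ be the set of starting points of histories at time $t$. A \emph{gap} of $K_t$ is a bounded component of $\R\setminus K_t$.

\begin{lemma}\label{Kt}
\begin{itemize}
\item[(a)] $K_t$ decreases with $t$, and $\{(t,y)\colon y\in K_t\}$ is closed.
\item[(b)] If $y\in K_t$ and $s<t$, then $X(s,y)$ has a single history at time $s$.
\item[(c)] $X(t,\cdot)\colon K_t\to[-1,1]$ is non-decreasing and onto. In particular, both ends of a gap are mapped to the same point of $\cB_t$, which we call the image of the gap.
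\end{itemize}
\end{lemma}

\begin{proof}
(a) Initial segments of histories are histories. Since $L=p\dot X-H$, the cost of a characteristic is $S(X(t,y))-G(t,y)$, where
\begin{equation}\label{G}
G(t,y)=(S-I)(y)+tE(y)+\int_0^tQ\dot X\,ds .
\end{equation}
So $y\in K_t$ if and only if $(t,y)\in\Omega$ and $G(t,y)=w_t(X(t,y))$. This is a closed condition by Lemma~\ref{local}.

(b) Follow any history of $X(s,y)$ by $X(\cdot,y)$ on $[s,t]$. The result is a history, hence a characteristic. As $X$ and $\dot X$ determine $Q$, it equals $X(\cdot,y)$.

(c) By (b), distinct histories do not meet before time $t$. Every point has a history.
\end{proof}

\subsection{Finiteness}\label{S2.4}

We use two facts from real-analytic geometry.
\begin{itemize}
\item[(O1)] The real field with restricted analytic functions, $\R_{\rm an}$, and its expansion $\R_{\rm an,exp}$ by the exponential function are o-minimal \cite{DM}. So definable subsets of $\R$ are finite unions of points and intervals, definable functions of one variable are piecewise constant or strictly monotone, and the sets in a definable family of finite sets have bounded size.
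\item[(O2)] If $g(y,x)$ is definable in $\R_{\rm an}$ and integrable in $x$ for every $y$, then $y\mapsto\int g(y,x)\,dx$ is a finite sum of products of $\R_{\rm an}$-definable functions and their logarithms (\cite{CLR}, \cite[Theorem 1.3]{CM}). In particular, it is definable in $\R_{\rm an,exp}$.
\end{itemize}
The next argument is modeled on the subanalyticity of the cut locus \cite{Bu}.

\begin{lemma}\label{finite}
\begin{itemize}
\item[(a)] Every point of $\cB_t$ is the image of a gap.
\item[(b)] Each $\cB_t$ is finite. On every bounded time interval, $|\cB_t|$ is constant on each of finitely many intervals and points, and $\cB_t$ meets $\{-1,1\}$ at only finitely many times.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise there is a non-degenerate interval of $y$ on which $(t,y)\in\Omega$ and $X(t,y)$ is constant. A maximal such interval is closed, and it avoids $\pm1$ because $\tau(\pm1)=0<t$. By analytic continuation it is also open, which is absurd.

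(b) The set $\Omega\cap\{t\le T\}$ is compact and semianalytic, and $X$ and $G$ are analytic near it. By Lemma~\ref{histories} and \eqref{G}, the histories of $\alpha$ correspond to the maximizers of $G(t,\cdot)$ on $\{y\colon(t,y)\in\Omega,\,X(t,y)=\alpha\}$. Hence $\{(t,\alpha)\colon t\le T,\,\alpha\in\cB_t\}$ is definable in $\R_{\rm an}$.

To $\alpha\in\cB_t$ attach the open interval between its smallest and largest starting point. For fixed $t$ these intervals are disjoint, so $\cB_t$ is countable. For fixed $\alpha=\pm1$ they are also disjoint as $t$ varies, since a point of $K_{t'}$ with $t'>t$ has $|X(t,\cdot)|<1$. So $\pm1\in\cB_t$ for only countably many $t$. Now apply (O1).
\end{proof}

\subsection{Convergence of the kernel}

Let $w_t$ be differentiable at $x\in(-1,1)$, and let $y$ be the starting point of a history of $x$. Varying the endpoint of this history gives $I_t'(x)=p(t)$, that is, $w_t'(x)=Q(t,y)$. By Lemma~\ref{Kt}, as $x\downarrow\alpha$ the starting points for $x$ tend to the largest starting point $y_+$ for $\alpha$. As $x\uparrow\alpha$ they tend to the smallest one, $y_-$. Since $w_t$ is absolutely continuous, its right and left derivatives at $\alpha$ are $Q(t,y_+)$ and $Q(t,y_-)$.

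\medskip\noindent
\emph{Several histories.} Let $\alpha\in\cB_t\cap(-1,1)$. Then $Q(t,y_+)\ne Q(t,y_-)$ by uniqueness for \eqref{char}. If $\alpha$ were good, then by \eqref{kernelN} $q^N_t(\xi)$ would converge as $N\to\infty$ and $\xi\to\alpha$. By Lemma~\ref{local}, $w_t$ would then be differentiable at $\alpha$. So $\alpha$ is bad.

\medskip\noindent
\emph{One history.} Let $\alpha\in[-1,1]$ have a single history, starting at $y$, and put $\bar q=Q(t,y)$. Let $x_N\to\alpha$. The upper bound in Proposition~\ref{LDP} and the local estimate in Lemma~\ref{local} show that, given $m^N_t=x_N$, $m^N_0$ converges to $y$ in probability. So \eqref{condE} gives
\begin{equation}\label{Econv}
\cE^N_t(x_N)\to E(y)=H(\alpha,\bar q).
\end{equation}

Fix $k\ne\bar q$ close to $\bar q$. Then $H(\alpha,k)\ne H(\alpha,\bar q)$ by strict convexity. By \eqref{EN} and \eqref{Econv}, there is a $\delta>0$ such that, for large $N$,
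\[
v^N_+(x)\big(e^{2q^N_t(x+1/N)}-e^{2k}\big)+v^N_-(x)\big(e^{-2q^N_t(x-1/N)}-e^{-2k}\big)
\]
has a fixed strict sign for $|x-\alpha|\le\delta$. If the sign is positive, then $q^N_t(x-\frac1N)\ge k$ implies $q^N_t(x+\frac1N)>k$. If it is negative, then $q^N_t(x-\frac1N)\le k$ implies $q^N_t(x+\frac1N)<k$. In both cases, the midpoints of $[\alpha-\delta,\alpha+\delta]$ at which $q^N_t-k$ has the sign of $\bar q-k$ form a block of consecutive midpoints.

This block contains all midpoints within $\delta/2$ of $\alpha$, if $\delta$ is small and $N$ is large. Indeed, let $|\alpha|<1$. The averages of $q^N_t$ over $[\alpha-\delta,\alpha-\delta/2]$ and $[\alpha+\delta/2,\alpha+\delta]$ converge to difference quotients of $w_t$, which are close to $w_t'(\alpha)=\bar q$. So the block meets both intervals. For $\alpha=1$ it meets the left interval for the same reason. It also contains the last midpoint, because \eqref{Econv} with $x_N=1$ says that $q^N_t(1-\frac1N)\to\bar q$. The case $\alpha=-1$ is symmetric.

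Letting $k\to\bar q$ from both sides, we get $q^N_t(\xi_N)\to\bar q$ whenever $\xi_N\to\alpha$. By \eqref{kernelN}, the kernels converge to the stated limit at every point outside the finite set $\cB_t$. All these points are therefore good. \qed

\section{Proof of Theorem~\ref{main}}\label{S3}

We show that $K_t$ shrinks to $M$, and that no gap opens near a point of $M$. The only gaps left at large times are then those between consecutive points of $M$.

\subsection{Characteristics that stay optimal}

The function $V$ satisfies $V(y,z)\le V(y,x)+V(x,z)$, with equality when $x$ lies between $y$ and $z$. The following bounds are standard in Freidlin-Wentzell and weak KAM theory \cite{FW,DS}.

\begin{lemma}\label{bounds}
A path in $(-1,1)$ from $y$ to $x$ has action $\int L\ge V(y,x)$. For $z\in Z$ and $|x|<1$,
\[
\limsup_{t\to\infty}I_t(x)\le c(z)+V(z,x).
\]
\end{lemma}

\begin{proof}
The first claim follows from $L(x,v)\ge p_\pm(x)v$. For $\eps>0$, the two solutions $p^\eps_\pm(x)$ of $H(x,p)=\eps$ tend to $p_\pm(x)$ locally uniformly as $\eps\downarrow0$. The paths $\dot\phi=H_p(\phi,p^\eps_\pm(\phi))$ move right and left, respectively, with speed at least $2\eps$ and action at most $\int p^\eps_\pm\,d\phi$. So any two interior points can be joined in finite time with action arbitrarily close to $V$. The minimizers of $F_z$ are interior, because $F_z'=I'$ near $\pm1$. Go from one of them to $z$, wait there at no cost, and go on to $x$.
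\end{proof}

\begin{lemma}\label{survivors}
We have $\bigcap_tK_t=M$. For $m\in M$ we have $E(m)=0$, and $X(t,m)$ converges monotonically to $\zeta(m)$. The only point of $Z$ in the closed interval between $m$ and $\zeta(m)$ is $\zeta(m)$. In particular, $M$ is finite.
\end{lemma}

\begin{proof}
Let $m$ minimize $F_z$, and let $z'\in Z$ lie in the closed interval between $m$ and $z$. For every $y$,
\[
F_{z'}(y)+V(z',z)\ge F_z(y)\ge F_z(m)=F_{z'}(m)+V(z',z),
\]
so $m$ also minimizes $F_{z'}$. Hence, if $\zeta$ is a closest point for which $m$ minimizes $F_\zeta$, no other point of $Z$ lies between them.

Let $\phi$ start at $m$ and move toward $\zeta$ with velocity $H_p(\phi,p_\pm(\phi))=\pm2|v_+-v_-|(\phi)$; it is constant if $m=\zeta$. This path converges to $\zeta$, and its action up to time $t$ is $V(m,\phi(t))$. If $\psi$ is a history of $\phi(t)$, then
\[
\cI^t(\psi)+V(\phi(t),\zeta)\ge F_\zeta(\psi(0))\ge F_\zeta(m)=\cI^t(\phi)+V(\phi(t),\zeta).
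\]
So $\phi$ is a history for every $t$. Thus $\phi=X(\cdot,m)$, $m\in\bigcap_tK_t$, $E(m)=0$, and $\zeta$ is unique. As $E$ has finitely many zeros, $M$ is finite.

Conversely, let $y\in\bigcap_tK_t$. The $I_t$ are uniformly bounded, so \eqref{costsym} gives $\int_0^\infty P(X(s,y))\,ds<\infty$. Hence $X(t_j,y)\to z\in Z$ for some $t_j\to\infty$. By Lemma~\ref{bounds} and equicontinuity,
\[
F_z(y)=\lim_j\big[I(y)+V(y,X(t_j,y))\big]\le\limsup_jI_{t_j}(X(t_j,y))\le c(z).
\]
So $y\in M$.
\end{proof}

\subsection{No gaps near $M$}

\begin{lemma}\label{key}
For every $m\in M$ there is a $\delta>0$ such that, for all $t$, $X(t,\cdot)$ is injective on $K_t\cap(m-\delta,m+\delta)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Kt}(b), $X(t,m)$ has a single history. By monotonicity, two points of $K_t$ with the same image therefore lie strictly on the same side of $m$. By reflection it suffices to treat $U=(m,m+\delta)$.

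The functions $E$, $E'$ and $\dot X(0,\cdot)$ are analytic and not identically zero, the last one by \eqref{outflow}. We choose $\delta$ so that none of them vanishes on $U$. Since $E(m)=0$, $|E|$ is strictly increasing on $U$. Note that
\begin{equation}\label{Fprime}
F_z'(y)=I'(y)-p_+(y)\quad(y<z),\qquad F_z'(y)=I'(y)-p_-(y)\quad(y>z).
\end{equation}

\medskip\noindent
{\bf Case 1: $E>0$ on $U$.} As $E(y)=H(y,I'(y))$, either $I'>p_+$ on $U$ or $I'<p_-$ on $U$. In the second case every $F_z$ would be strictly decreasing on $U$, contrary to $m\in M$. So $I'>p_+$, and the characteristics from $U$ start to the right. By \eqref{speed} they never turn. Let $y_1<y_2$ in $U$. At a first meeting, the characteristic from $y_1$ would be at least as fast as the one from $y_2$. This is impossible, because its energy is lower.

\medskip\noindent
{\bf Case 2: $E<0$ on $U$.} Now $I'<p_+$ on $U$. By \eqref{Fprime}, $m$ minimizes no $F_z$ with $z>m$. So $\zeta=\zeta(m)\le m$, and $X(\cdot,m)$ stays in $[\zeta,m]$.

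If $Z$ has no point above $m$, put $\bar x=1$. Otherwise let $z$ be the smallest such point. Since $F_z(m)>c(z)$, we can choose $\bar x\in(m,z)$ so close to $z$ that
\begin{equation}\label{barx}
I(m)+V(m,\bar x)>c(z)+V(z,\bar x).
\end{equation}
We proceed in three steps, decreasing $\delta$ as needed.

\smallskip\noindent
\emph{Step A: the arrival time at $\bar x$ is decreasing.} We have $P(\zeta)=0$ and $P>0$ on $(\zeta,\bar x]$. By analyticity, $P'>0$ immediately to the right of $\zeta$. So for $y\in U$ the equation $P=-E(y)$ has exactly one solution $\ell(y)$ in $(\zeta,\bar x]$, and $P'(\ell(y))>0$. By \eqref{speed}, this is the only point of $(\zeta,\bar x]$ at which the characteristic from $y$ can have zero velocity, and there $\ddot X=H_{pp}P'>0$.

Hence the characteristic either moves right until it reaches $\bar x$, or first moves left to $\ell(y)$ and then right until it reaches $\bar x$. The same alternative holds for all $y\in U$. The arrival time is
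\[
T(y)=\int_y^{\bar x}\frac{dx}{u(x,E(y))}+2\iota\int_{\ell(y)}^y\frac{dx}{u(x,E(y))}<\infty,
\]
with $\iota=0$ or $\iota=1$, respectively. By (O2), $T$ is definable in $\R_{\rm an,exp}$. Since $X(\cdot,m)\le m$, continuous dependence gives $T(y)\to\infty$ as $y\downarrow m$. By (O1), $T$ is strictly decreasing on $U$ for small $\delta$.

\smallskip\noindent
\emph{Step B: if $y\in U\cap K_t$, then $t\le T(y)$.} For $\bar x=1$ this holds because $T=\tau$. For $\bar x<1$, $t\ge T(y)$ would give $y\in K_{T(y)}$. Lemma~\ref{bounds} would then yield
\[
I(y)+V(y,\bar x)\le I_{T(y)}(\bar x)\le c(z)+V(z,\bar x)+o(1)\qquad(y\downarrow m),
\]
which contradicts \eqref{barx} for small $\delta$.

\smallskip\noindent
\emph{Step C: no meeting before arrival.} Let $y_1<y_2$ in $U$, and put $X_j=X(\cdot,y_j)$ and $D=X_1-X_2$. Then $D(0)<0$, and $D(T(y_2))<0$ by Step A. Since $E(y_1)>E(y_2)$, at a zero of $D$ we have $|\dot X_1|>|\dot X_2|$. So each zero is simple, and $\dot D$ has the sign of $\dot X_1$ there. If $D$ vanished in $[0,T(y_2)]$, it would have a first zero with $\dot X_1>0$ and a second zero with $\dot X_1<0$. But $X_1$ never turns from right to left before time $T(y_1)$. So $D<0$ on $[0,T(y_2)]$. Together with Step B, this proves injectivity.
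\end{proof}

\subsection{Proof of parts (i)--(iii)}

(i) Take $\delta$ as in Lemma~\ref{key}, and so small that the intervals $(m_i-\delta,m_i+\delta)$ are disjoint. By Lemma~\ref{survivors} and compactness, they cover $K_t$ for all large $t$. By Lemmas~\ref{Kt}(c) and \ref{key}, no gap has both ends in one of them. So $K_t$ is a union of $n+1$ closed intervals, on each of which $X(t,\cdot)$ is injective, and it has exactly $n$ gaps.

The image $\alpha_i(t)$ of the $i$-th gap satisfies
\begin{equation}\label{between}
X(t,m_{i-1})<\alpha_i(t)<X(t,m_i).
\end{equation}
The inequalities are strict because the outer points have a single history. So the $\alpha_i(t)$ are distinct interior points with exactly two histories, and all other points have one. Apply Proposition~\ref{link}.

\medskip\noindent
(ii) Let $\alpha_i(t_j)\to\alpha$ with $t_j\to\infty$. By \eqref{between}, $\alpha\in[\zeta_{i-1},\zeta_i]$. One history of $\alpha_i(t_j)$ starts at a point $y_j$ with $y_j\to m_i$. For fixed $s$, Lemma~\ref{bounds} gives
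\[
I_{t_j}(\alpha_i(t_j))\ge I(y_j)+V(y_j,X(s,y_j))+V(X(s,y_j),\alpha_i(t_j)).
\]
Let $j\to\infty$ and then $s\to\infty$. The right side tends to $c(\zeta_i)+V(\zeta_i,\alpha)$. By Lemma~\ref{bounds} and equicontinuity, the upper limit of the left side is at most $c(\zeta_{i-1})+V(\zeta_{i-1},\alpha)$. The other history gives the reverse inequality. The solution is unique because $V(\zeta_{i-1},\cdot)-V(\zeta_i,\cdot)$ has derivative $|S'|$ on $[\zeta_{i-1},\zeta_i]$.

\medskip\noindent
(iii) Combine (i), Lemma~\ref{finite}(b) and Proposition~\ref{link}.

\subsection{Proof of part (iv)}\label{S3.4}

Call a time $t$ \emph{singular} if $K_t$ has a gap with image in $(-1,1)$. For analytic data, $\mu_t$ is then non-Gibbs. By Lemma~\ref{Kt}(c), $t$ is singular if and only if there is a $y\notin K_t$ such that
\begin{equation}\label{sep}
\begin{gathered}
\text{for some }x_1,x_2\in(-1,1),\text{ all histories of }x_1\text{ start below }y\\
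\text{and all histories of }x_2\text{ start above }y.
\end{gathered}
\end{equation}
By Lemma~\ref{Kt}(a), condition \eqref{sep} is open in $t$.

If $\cB_t\ne\varnothing$, then all times slightly smaller than $t$ are singular. Indeed, $K_t$ has a gap $(y',y'')$ by Lemma~\ref{finite}(a). A point of this gap lies outside $K_s$ for $s<t$ close to $t$. It then lies in a gap of $K_s$ with image in $[X(s,y'),X(s,y'')]\subset(-1,1)$.

Now let $n=0$, let $\mu_t$ be non-Gibbs, and let $y$ lie in a gap of $K_t$. Since $K_s$ shrinks to a point different from $y$, there is a last time $t'\ge t$ at which $K_{t'}$ has points on both sides of $y$. The gap of $K_{t'}$ containing $y$ has image $\pm1$, since otherwise \eqref{sep} would hold at $t'$ and slightly later. So every non-Gibbs time is at most some time at which $\cB_{t'}$ meets $\{-1,1\}$. By the previous paragraph, every time of the latter kind is a limit of non-Gibbs times, and by (i) and Lemma~\ref{finite}(b) there are finitely many of them. This proves (iv). \qed

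\section{Proof of Theorem~\ref{CW} and Corollary~\ref{critfield}}\label{S4}

\subsection{Proof of Theorem~\ref{CW}}

Recall that $I$ has at most two local minimizers, and that it has two global minimizers exactly when $J>1$ and $h=0$. If $Z=\{z\}$, then $V(\cdot,z)=0$ and $M=\argmin I$. This proves (1).

Let $|Z|\ge2$, and write $F=F_{z_0}$ and $c_0=c(z_0)$. The function $S$ increases on $[z_-,z_0]$ and on $[z_+,1]$, and decreases elsewhere. So
\[
F(y)=I(y)+S(z_0)-S(\pi y),
\]
where $\pi y$ is the point of $[z_-,z_+]$ closest to $y$. Thus $F$ is $C^1$ on $(-1,1)$, with
\begin{equation}\label{F0}
F'=b-a\ \text{ on }[z_-,z_+],\qquad F'=I'=b-a+S'\ \text{ elsewhere}.
\end{equation}
Moreover, $F_{z_-}$ equals $I$ on $[-1,z_0]$ and $F$ on $[z_0,1]$, and symmetrically for $F_{z_+}$. Since $F\ge I$, we obtain
\[
M=M_-\cup M_0\cup M_+ .
\]
Here $M_0=\argmin F$. The set $M_-$ consists of the minimizers of $I$ on $[-1,z_0]$ if this minimum is at most $c_0$, and is empty otherwise. The set $M_+$ is defined in the same way on $[z_0,1]$.

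\medskip\noindent
(2a) Every global minimizer of $I$ belongs to $M$, so we may assume that there is only one, $m$. If $m=z_0$, then $c_0=0$ and $M=\{m\}$. By symmetry it remains to consider $m>z_0$. If $m<z_+$, then $F'(m)=-S'(m)\ne0$, so $m\notin M_0$ and $|M|\ge2$.

Let $m\ge z_+$, so that $F(m)=B:=S(z_0)-S(z_+)$. If $M=\{m\}$, then $c_0=B$ and $M_-=\varnothing$, that is, $\min_{[-1,z_0]}I>B$.

Conversely, assume this inequality. Then $F>B$ on $[-1,z_0]$ and on $[z_+,1]\setminus\{m\}$. We claim that $F>B$ on $(z_0,z_+)$ as well. If $J'\le J$, then $F$ is concave there by \eqref{F0}, with $F(z_0)>B$ and $F(z_+)\ge B$. If $J'>J$, then $b-a$ is strictly increasing and $(b-a)(m)=-S'(m)\le0$, so $F$ is strictly decreasing there. The claim follows in both cases. Hence $M_0=M_+=\{m\}$ and $M_-=\varnothing$.

\medskip\noindent
(2b), (2c) Let $y\in M_0\cap[z_-,z_+]$. On $[z_-,z_+]$ the function $F$ is a non-constant polynomial of degree at most two, minimal at its critical point $y$. This forces $J<J'$ and $y=x_*$. All other points of $M_0$ are local minimizers of $I$. So are the points of $M_\pm$, except possibly $z_0$; and $z_0\in M_\pm$ implies $z_0\in M_0$, because $F(z_0)=I(z_0)$.

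Therefore $|M|\le3$. Equality requires $J<J'$, $x_*\in[z_-,z_+]$, and two local minimizers $m_\pm\ne x_*$. Assume these conditions. By \eqref{F0}, $F'(y)$ has the sign of $y-x_*$. So $M_0=\{x_*\}$ and $c_0=I(x_*)+S(z_0)-S(x_*)$.

If $h=0$, both $m_\pm$ are global minimizers and $|M|=3$. If $h>0$, then $m_+$ is the only global minimizer, so $m_+\in M$ and $m_-\notin M_+$. Since $c_0\le I(z_0)$, we have $m_-\in M_-$ if and only if $m_-\le z_0<m_+$ and $I(m_-)\le c_0$. Here $m_-=z_0$ is impossible, as it would give $m_-\in M_0$. The case $h<0$ is symmetric. \qed

\subsection{Proof of Corollary~\ref{critfield}}

Part (1) is contained in Theorem~\ref{CW}(1). For (2) we may take $h>0$. We have $z_0=0$, $S(z_+)=0$ and $m>0$. The derivative $I'$ is negative on $[0,m)$ and positive on $(m,1)$. So $m\ge z_+$ if and only if $I'(z_+)=(J'-J)z_+-h\le0$. Next,
\[
\min_{[-1,0]}I=\min_{y\le0}\int_0^yI'-\min_{y\ge0}\int_0^yI' .
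\]
This is continuous in $h\ge0$ and vanishes at $h=0$. The first minimum on the right is non-decreasing in $h$, and the second decreases strictly to $-\infty$. So $h_1$ is well defined, and Theorem~\ref{CW}(2a) says that $n=0$ if and only if $h\ge(J'-J)z_+$ and $h>h_1$.

Finally, let $J\le1$ and $h=(J'-J)z_+$. Then $I(y)=S(y)+\frac12(J'-J)(y-z_+)^2$, and $I$ is convex. Hence $\min_{[-1,0]}I=I(0)>S(0)$, which means $h>h_1$. \qed

\section{Proof of Theorems~\ref{repeated} and \ref{high}}\label{S5}

\subsection{Regular and singular times}

Call $t>0$ \emph{regular} if $K_t$ is an interval on which $\partial_yX(t,\cdot)>0$. All histories are then unique, so $\mu_t$ is Gibbs. By Lemma~\ref{Kt}(c), $t$ is regular as soon as $\partial_yX(t,\cdot)>0$ on some interval containing $K_t$. In particular, all small times are regular. The next two lemmas hold for smooth data.

\begin{lemma}\label{loss}
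If $y\notin K_s$ for some finite $s\le\tau(y)$, then some time $t<s$ is singular.
\end{lemma}

\begin{proof}
Let $t_*<s$ be the last time with $y\in K_{t_*}$. Then $X(t_*,y)$ is an interior point, and \eqref{sep} holds at $t_*$ for any interior points $x_1<X(t_*,y)<x_2$. It still holds slightly later, when $y\notin K_t$.
\end{proof}

\begin{lemma}\label{stable}
Fix $t$ and a neighborhood $U$ of $K_t$. After a sufficiently small uniform perturbation of the data, $K_t$ is still contained in $U$, and $t$ is still singular if it was singular. A regular time stays regular under perturbations that are small in $C^2$ near $[-1,1]$.
\end{lemma}

\begin{proof}
At the maximizer in the definition of $\Lambda$ we have $A\sinh\theta=v/2$, so $|A\,\partial_A\Lambda|=A(\cosh\theta-1)\le|v|/2$. By \eqref{costsym}, a perturbation of size $\eps$ changes $\cI^t(\phi)$ by at most $C\eps(1+\int|\dot\phi|)$. Since $L\ge|v|-C$, the integral $\int|\dot\phi|$ is bounded on paths of bounded cost. So perturbed histories are within $O(\eps)$ of being optimal for the original data. By compactness of the level sets and continuity of $I_t$, their limit points as $\eps\to0$ are histories.

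This proves the first claim, and shows that $y\notin K_t$ and \eqref{sep} persist. For a regular time, take for $U$ a compact interval on which $\partial_yX(t,\cdot)>0$. This inequality survives a $C^2$-small perturbation.
\end{proof}

\begin{lemma}\label{regular}
If $n=0$, then almost all large times are regular.
\end{lemma}

\begin{proof}
For large $t$, $K_t$ is an interval on which $X(t,\cdot)$ is strictly increasing. Suppose that $\partial_yX(t,y)=0$ for some $y\in K_t$. Then $\partial_yQ(t,y)\ne0$, since the linearized flow is invertible. So $\partial_t\partial_yX=-H_{pp}\,\partial_yQ\ne0$, and $\partial_yX(s,y)<0$ for some $s$ arbitrarily close to $t$.

If $t<\tau(y)$, then \eqref{sep} holds near $t$, so $y$ is interior to the interval $K_s$. This contradicts Lemma~\ref{Kt}(c). Hence $t=\tau(y)$. By \eqref{outflow}, $\tau$ is smooth near $y$ and $\tau'(y)=0$. So $t$ is a critical value of $\tau$, and Sard's theorem applies.
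\end{proof}

\subsection{Proof of Theorem~\ref{repeated}}

(i) By Theorem~\ref{main} we may assume $|M|=1$. Then some critical point $y$ of $I$ lies outside $M$. Its characteristic has $p\equiv0$ and solves $\dot X=2(v_+-v_-)(X)$, so $\tau(y)=\infty$. Apply Lemmas~\ref{survivors} and \ref{loss}.

\medskip\noindent
(ii) Let $\lambda=\max_{y\le z_0}S'(y)/(z_+-y)>0$, and take $J=J'-\lambda$ and $h=h'+\lambda z_+$. Then $I'(y)=S'(y)+\lambda(y-z_+)$. This is positive on $(z_+,1)$, and it is non-positive on $(-1,z_+)$ with at least one zero there. So $I$ has more than one critical point, whence $J>1$, and its unique minimizer is $z_+$. Moreover,
\[
\min_{[-1,z_0]}I=I(z_0)=S(z_0)-S(z_+)+\tfrac\lambda2(z_+-z_0)^2 .
\]
By Theorem~\ref{CW}(2a), $n=0$. The proof of (i) gives a singular time $s$, and Lemma~\ref{regular} gives a regular time $t>s$.

Now lower $h$ slightly. The minimizer of $I$ moves into $(z_0,z_+)$, so $n\ge1$ by Theorem~\ref{CW}(2a). By Lemma~\ref{stable}, $s$ stays singular and $t$ stays regular. These three properties persist under small changes of $(J,h)$.

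\medskip\noindent
(iii) Let $r$ be analytic. Let $\mathcal T$ be a finite set of times, each regular or singular, whose smallest element $t_0$ is regular. We construct a polynomial rate for which every time in $\mathcal T$ keeps its type and some time before $t_0$ is singular. Since small times are regular, the claim then follows by induction. By Lemma~\ref{stable} and polynomial approximation in $C^2$, it suffices to construct a smooth rate $\tilde r$.

As $1\notin K_{t_0}$, we can fix $x_0\in(1-\eta_0,1)$ with $x_0>\max K_{t_0}$ and $E(x_0)\ne0$. Let $\chi$ be smooth and supported in $[-1,1]$, with $\chi(0)$ equal to the sign of $E(x_0)$. Put
\[
\tilde r(x)=r(x)\Big[1+\sqrt\eps\,\chi\Big(\frac{x-x_0}{\eps}\Big)\Big].
\]
Tildes denote the perturbed quantities, so $\tilde H=(\tilde r/r)H$. Since $\tilde r\to r$ uniformly as $\eps\downarrow0$, singular times stay singular.

\smallskip\noindent
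\emph{Regular times stay regular.} Let $t\in\mathcal T$ be regular. Choose a compact interval $U$ to the left of $x_0$, with $K_t$ in its interior, such that $\partial_yX(s,y)$ is bounded below by a positive constant for $y\in U$ and $s$ near $t$. Here we use the flow extended slightly beyond $\pm1$. For small $\eps$ we have $\tilde K_t\subseteq U$.

For $y\in U$ the energy is unchanged, and so is the characteristic until it reaches $x_0-\eps$. From there it moves right, with speed bounded below by \eqref{speed} and \eqref{outflow}. The times at which it passes a point $x\ge x_0-\eps$ satisfy
\[
\tilde\theta(y,x)-\theta(y,x)=\int_{x_0-\eps}^{\min(x,x_0+\eps)}\Big(\frac1{\tilde u}-\frac1u\Big)(x',E(y))\,dx' .
\]
This difference and its $y$-derivative tend to zero uniformly. So if $\tilde X(t,y)=x\ge x_0-\eps$, then $\theta(y,x)$ is close to $t$, and $\partial_y\theta=-\partial_yX/\dot X$ is negative and bounded away from zero. Hence $\partial_y\tilde\theta<0$, that is, $\partial_y\tilde X(t,y)>0$. If $\tilde X(t,y)<x_0-\eps$, then $\partial_y\tilde X(t,y)=\partial_yX(t,y)>0$. So $t$ is regular for $\tilde r$.

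\smallskip\noindent
\emph{A new singular time.} The characteristics from $y_1=x_0$ and $y_2=x_0+\eps$ have energies $E(x_0)+\sqrt\eps\,|E(x_0)|$ and $E(x_0)+O(\eps)$. Both move right with speed bounded below. By \eqref{speed}, there are constants $C_1,C_2>0$ with
\[
\tilde\theta(y_1,x)-\tilde\theta(y_2,x)\le C_1\eps-C_2\sqrt\eps\,(x-y_2),\qquad y_2\le x\le1 .
\]
So they meet at an interior point within time $O(\sqrt\eps)$. By Lemma~\ref{Kt}(b), they are not both histories after that time. Lemma~\ref{loss} gives a singular time before $t_0$. \qed

\subsection{Proof of Theorem~\ref{high}}

For $r=1$ we have $W=\cosh b-x\sinh b$. In the variable $Y=2Q+b(X)$ the energy is $\cosh Y-X\sinh Y-W(X)$, and \eqref{char} becomes
\begin{equation}\label{XY}
\dot X=2(X\cosh Y-\sinh Y),\qquad\dot Y=-2\big(\sinh Y+W'(X)\big),\qquad Y(0)=2a(y)-b(y).
\end{equation}

(i) Fix $y$, let $t<\tau(y)$, and put $R=\cosh Y-X\sinh Y\ge\sqrt{1-X^2}$. Differentiating \eqref{XY} in $y$ gives
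\[
\dot X_y=2X_y\cosh Y-2RY_y,\qquad\dot Y_y=-2Y_y\cosh Y-2W''(X)X_y .
\]
As long as $X_y>0$, the quantity $\kappa=(1-X^2)Y_y/X_y$ therefore solves the Riccati equation
\begin{equation}\label{riccati}
\dot\kappa=-\frac2{1-X^2}\Big[R\,\kappa(2-\kappa)+(1-X^2)^2W''(X)\Big].
\end{equation}
(A Riccati equation for the curvature is also used in \cite{ME}.) For $h'=0$ and $J'\le1$,
\begin{align*}
-W''(x)&=J'(2-J')\cosh(J'x)+J'^2x\sinh(J'x)\\
&\le J'(2-J')(\cosh x+x\sinh x)\le J'(2-J')(1-x^2)^{-3/2}.
\end{align*}
For the last step, note that both power series begin with $1+\frac32x^2$. The higher even coefficients are below $1$ in the first series and above $1$ in the second.

So the right side of \eqref{riccati} is non-positive at $\kappa=2-J'$. Since $\kappa(0)=(1-y^2)(2J-J')\le2-J'$, comparison gives $\kappa\le2-J'$. At a first zero of $X_y$ we would have $\dot X_y\le0$ and $Y_y\neq0$, hence $Y_y>0$ and $\kappa\to+\infty$. Therefore $X_y>0$ for all $t<\tau(y)$.

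The map $(t,y)\mapsto(t,X(t,y))$ from $\{t<\tau(y)\}$ to $[0,\infty)\times(-1,1)$ is thus a proper local homeomorphism, hence a covering. It has one sheet, being the identity at $t=0$. So no time is singular. By Section~\ref{S3.4}, $\cB_t=\varnothing$ for all $t$.

\medskip\noindent
(ii) First take $J'=1$ and $h'=2h$. For $y=0$ we have $Y(0)=0$ and $W'(0)=(J'-1)\sinh h'=0$. So this characteristic is a rest point of \eqref{XY}, and $\tau(0)=\infty$. On the other hand $|Z|=1$, so $M=\argmin I$, which does not contain $0$ because $h\ne0$. By Lemmas~\ref{survivors} and \ref{loss} there is a singular time. By Lemma~\ref{stable} it stays singular when $J'$ is lowered slightly. \qed

\end{document}
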